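\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Schreier}{\textsf{Schreier}}
\newcommand{\tr}[1]{\xrightarrow{#1}}

\title{Stallings graphs for quasi-convex subgroups,\\ without foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kharlampovich, Miasnikov and Weil proved that the Stallings graph of a quasi-convex subgroup of an automatic group can be computed from generators of the subgroup, by a partial algorithm that halts exactly on quasi-convex inputs. We give a short proof of this theorem. It uses no group presentation, no coset enumeration and no foldings. These are replaced by a sequence of non-deterministic automata, defined by a single formula.

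The same proof applies to asynchronously automatic groups.
\end{abstract}

\section{Introduction}

A finitely generated subgroup of a free group is described by a finite labeled graph, its \emph{Stallings graph} \cite{Stallings}. This graph is obtained from generators of the subgroup by folding edges, and questions about membership, index or intersections can then be answered by inspecting it \cite{KM}. Kharlampovich, Miasnikov and Weil \cite{KMW} extended the construction to quasi-convex subgroups of automatic groups. The purpose of this paper is to give a simpler proof of their main theorem.

Let $L$ be a language of representatives for a group $G$, let $H$ be a subgroup, and let $L_H$ be the set of words of $L$ that represent elements of $H$. These words label loops at the base vertex of the Schreier graph of $H$, and the union of the loops is the \emph{Stallings graph} $\Gamma_L(H)$. It is finite exactly when $H$ is \emph{$L$-quasi-convex} in the sense of Gersten and Short \cite{GS}. The theorem \cite[Theorem 4.1]{KMW} says that, if $L$ comes from an automatic structure, there is a partial algorithm which takes generators of $H$, halts exactly when $H$ is $L$-quasi-convex, and then returns $\Gamma_L(H)$. The difficulty is that neither a constant of quasi-convexity nor a membership test for $H$ is given, so that we cannot simply explore the Schreier graph.

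Earlier proofs approximate the Schreier graph using the relators of $G$. Kapovich \cite[Proposition 1]{Kapovich} assumes a finite presentation and unique representatives, and relies on the convergence of Todd--Coxeter coset enumeration. He stops the enumeration when the words of $L$ accepted so far form a set that is stable under multiplication by the generators of $H$. The output is an automaton for $L_H$. The proof in \cite{KMW} repeatedly attaches relators and folds, establishes convergence by an induction on derivations in the presentation, and stops by a test of the same kind. The resulting graph is then mapped to the Schreier graph and pruned, by trying deletions one at a time and running the test again. Recently, Asencio-Mart\'{\i}n, Britnell, Duncan, Francoeur and Rees \cite{ABDFR} extended this folding procedure to certain submonoids and rational subsets.

Our observation is that the approximations need not be folded, and that they can then be written down directly. The $n$-th one has the words of length at most $n$ as its states, and it has a transition $u\tr{a}v$ whenever $uav\inv$ is equal in $G$ to a product of at most $n$ generators of $H$ and their inverses. Computing it requires only the word problem of $G$. Convergence holds because a ball in $G$ is finite. Finally, $\Gamma_L(H)$ is the image in the Schreier graph of the transitions used to accept words of $L$, so the search for removable vertices disappears as well.

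Two ingredients come from earlier work. The halting test is Kapovich's \cite{Kapovich}, adjusted to allow several representatives per element; see also \cite[Section 4.2]{KMW}. The elements $uav\inv$ are those of the classical proofs that quasi-convex subgroups are finitely generated and rational \cite{GS,Short}. Our contribution is to bound their length in the generators of $H$, which makes the classical automaton computable, and to read $\Gamma_L(H)$ off the result. The proof below assumes only textbook facts on finite automata.

Sections~\ref{sec: automatic} and~\ref{sec: Stallings} contain the definitions and one standard lemma. The theorem is stated and proved in Section~\ref{sec: effective}. Section~\ref{sec: complexity} bounds the number of stages of the algorithm, and Section~\ref{sec: applications} records some consequences.

\section{Automatic groups}\label{sec: automatic}

Let $A$ be a finite alphabet, let $\tilde A = A\cup A\inv$, and let $\mu\colon \tilde A^*\to G$ be a morphism onto a group $G$, with $\mu(a\inv)=\mu(a)\inv$ for all $a\in A$. We write $\ov w$ for $\mu(w)$, $w\inv$ for the formal inverse of a word $w$, and $1$ for the empty word. The \emph{length} of $g\in G$ is the least length of a word representing it.

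Automata are finite and may be non-deterministic. The languages they accept are called \emph{rational}, and a rational language is always specified by an automaton. We use the following facts \cite[Chapter 3]{HU}: intersections and concatenations of rational languages, and their images and inverse images under morphisms of finitely generated free monoids, are rational and computable; emptiness and equality of rational languages are decidable.

An \emph{automatic structure} for $G$ \cite{ECHLPT} consists of a rational language $L\subseteq\tilde A^*$ with $\mu(L)=G$ and, for each $a\in \tilde A\cup\{1\}$, a rational language $M_a$ over the alphabet $(\tilde A\cup\{\square\})^2$. The words of $M_a$ are the pairs $(u,v)\in L\times L$ such that $\ov{ua}=\ov v$, the shorter of $u$ and $v$ being padded on the right with the symbol $\square$. Let $\pi_1$ and $\pi_2$ be the morphisms that keep the first and the second component, respectively, and erase $\square$. Then
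\begin{equation}\label{eq: multiplier}
\{(\pi_1(z),\pi_2(z)) \mid z\in M_a\} \;=\; \{(u,v)\in L\times L \mid \ov{ua}=\ov v\}.
\end{equation}

For $X\subseteq G$, let $L_X = L\cap\mu\inv(X)$. Since $\mu(L)=G$, we have $\mu(L_X)=X$, so $L_X$ determines $X$. For $K\subseteq L$ and $w\in\tilde A^*$, let
\[
K\cdot w \;=\; L_{\mu(K)\ov w}
\]
be the set of all representatives in $L$ of the elements of $\mu(K)\ov w$. The following lemma is standard, and it is our only use of the languages $M_a$.

\begin{lemma}\label{lem: multiply}
Given an automatic structure, a rational language $K\subseteq L$ and a word $w$, one can compute an automaton for $K\cdot w$. One can also decide whether two words represent the same element of $G$.
\end{lemma}

\begin{proof}
If $a\in\tilde A\cup\{1\}$, then $K\cdot a=\pi_2(M_a\cap\pi_1\inv(K))$ by~\eqref{eq: multiplier}. Longer words are handled by induction, since $K\cdot(wa)=(K\cdot w)\cdot a$. For the second statement, pick any $x\in L$: then $\ov w=\ov{w'}$ if and only if $\{x\}\cdot w=\{x\}\cdot w'$.
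\end{proof}

\section{Stallings graphs}\label{sec: Stallings}

Let $H$ be a subgroup of $G$. The graph $\Schreier(G,H)$ has the cosets $Hg$ as vertices, and an edge $Hg\tr{a}Hg\ov a$ for each coset $Hg$ and each $a\in A$. Crossing this edge backwards reads the letter $a\inv$, and we also denote the edge by $Hg\ov a\tr{a\inv}Hg$. A word $w$ labels a unique path starting at $H$, and this path ends at $H\ov w$.

\begin{definition}[\cite{KMW}]
The \emph{Stallings graph} $\Gamma_L(H)$ is the subgraph of $\Schreier(G,H)$, rooted at $H$, formed by the vertices and edges of the loops at $H$ whose labels are in $L_H$.
\end{definition}

\begin{definition}[\cite{GS}]
The subgroup $H$ is \emph{$L$-quasi-convex} if there is an integer $k$, called a \emph{constant of $L$-quasi-convexity}, with the following property: for every prefix $x$ of a word of $L_H$, the element $\ov x$ is within distance $k$ of $H$ in the Cayley graph of $G$. Equivalently, $H\ov x=H\ov u$ for some word $u$ of length at most $k$.
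\end{definition}

\section{Effective computation}\label{sec: effective}

We now prove the theorem of Kharlampovich, Miasnikov and Weil.

\begin{theorem}\label{thm: main}
There is a partial algorithm with the following behavior. Its input is an automatic structure for a group $G$, with language of representatives $L$, together with words $h_1,\ldots,h_s$. If the subgroup $H=\langle \ov h_1,\ldots,\ov h_s\rangle$ is $L$-quasi-convex, the algorithm halts and returns $\Gamma_L(H)$. Otherwise it runs forever.
\end{theorem}

We may assume that $s\ge1$, by adding the empty word to the list. Section~\ref{sec: automata} defines rational subsets $K_n$ of $L_H$, Section~\ref{sec: test} decides whether $K_n=L_H$, and Section~\ref{sec: graph} extracts the Stallings graph.

\subsection{A sequence of automata}\label{sec: automata}

For $n\ge0$, let $H_n$ be the set of products of at most $n$ of the elements $\ov h_i^{\,\pm1}$. These finite sets increase with $n$, and their union is $H$.

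\begin{definition}
The states of the automaton $\CB_n$ are the words over $\tilde A$ of length at most $n$. The empty word $1$ is the only initial state and the only final state. For states $u,v$ and a letter $a\in\tilde A$,
\[
u\tr{a}v \text{ is a transition} \quad\Longleftrightarrow\quad \ov{uav\inv}\in H_n .
\]
We let $K_n$ be the set of words of $L$ accepted by $\CB_n$.
\end{definition}

By Lemma~\ref{lem: multiply}, we can compare $\ov{uav\inv}$ with each of the finitely many products defining $H_n$. So $\CB_n$ and $K_n$ are computable.

Every transition $u\tr{a}v$ satisfies $H\ov{ua}=H\ov v$. Therefore:
\begin{equation}\label{eq: morphism}
\parbox{0.8\linewidth}{the map $u\mapsto H\ov u$ sends each path of $\CB_n$ starting at $1$ to the path of $\Schreier(G,H)$ which starts at $H$ and has the same label.}
\end{equation}
In particular, accepting paths are sent to loops at $H$, and so $K_n\subseteq L_H$.

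\begin{prop}\label{prop: convergence}
The subgroup $H$ is $L$-quasi-convex if and only if $K_n=L_H$ for some $n$.
\end{prop}

\begin{proof}
Suppose that $K_n=L_H$. A prefix $x$ of a word of $L_H$ then labels a path in $\CB_n$ from $1$ to some state $u$, and $H\ov x=H\ov u$ by~\eqref{eq: morphism}. So $n$ is a constant of $L$-quasi-convexity.

Conversely, let $k$ be a constant of $L$-quasi-convexity. Only finitely many elements of $H$ have length at most $2k+1$, so they all lie in $H_n$ for some $n\ge k$. Let $w=a_1\cdots a_m\in L_H$, with $a_j\in\tilde A$. Choose words $u_0,\ldots,u_m$ of length at most $k$ such that $H\ov{u_j}=H\ov{a_1\cdots a_j}$, taking $u_0=u_m=1$. Each word $u_{j-1}a_ju_j\inv$ has length at most $2k+1$ and represents an element of $H$, hence of $H_n$. Thus
\[
1=u_0\tr{a_1}u_1\tr{a_2}\cdots\tr{a_m}u_m=1
\]
is a path in $\CB_n$, and $w\in K_n$. This shows that $K_n=L_H$.
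\end{proof}

\subsection{Deciding when to stop}\label{sec: test}

\begin{prop}\label{prop: test}
We have $K_n=L_H$ if and only if $K_n\neq\emptyset$ and $K_n\cdot h_i=K_n$ for $1\le i\le s$.
\end{prop}

\begin{proof}
The condition is necessary, since $L_H\neq\emptyset$ and $L_H\cdot h_i=L_{H\ov h_i}=L_H$. If it holds, then $X=\mu(K_n)$ is a non-empty subset of $H$, and $X\ov h_i=\mu(K_n\cdot h_i)=X$ for each $i$. Hence $X=XH=H$, and $K_n=K_n\cdot h_1=L_{H\ov h_1}=L_H$.
\end{proof}

\subsection{Computing the Stallings graph}\label{sec: graph}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
For $n=0,1,2,\ldots$, compute $K_n$ and test the condition in Proposition~\ref{prop: test}, which is decidable by Lemma~\ref{lem: multiply}. Stop at the first success. By Propositions~\ref{prop: convergence} and~\ref{prop: test}, this happens if and only if $H$ is $L$-quasi-convex, and then $K_n=L_H$.

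Call a transition $u\tr{a}v$ of this automaton $\CB_n$ \emph{useful} if it lies on an accepting path with label in $L$. This is decidable: it means that $L\cap R_{1,u}\,a\,R_{v,1}\neq\emptyset$, where $R_{p,q}$ is the rational language of labels of paths from $p$ to $q$. The labels of these accepting paths are exactly the words of $K_n=L_H$. By~\eqref{eq: morphism}, $\Gamma_L(H)$ therefore consists of the root $H$ and of the edges
\[
H\ov u\tr{a}H\ov v, \qquad\text{where $u\tr{a}v$ is useful,}
\]
together with their endpoints. To output this graph, it only remains to recognize when two states name the same coset. Since $K_n\cdot u=L_{H\ov u}$, we have
\begin{equation}\label{eq: cosets}
H\ov u=H\ov v \quad\Longleftrightarrow\quad K_n\cdot u=K_n\cdot v
\end{equation}
for all words $u$ and $v$, and Lemma~\ref{lem: multiply} decides this.
\end{proof}

\begin{example}
Let $G=\Z^2$ with basis $a,b$, let $L=\{a^ib^j\mid i,j\in\Z\}$, and let $h_1=a^2$ and $h_2=b^2$. The language $K_0=\{1\}$ fails the test. The transitions of $\CB_1$ are $1\tr{x}y$ and $y\tr{x}1$, where $x$ and $y$ are both in $\{a,a\inv\}$ or both in $\{b,b\inv\}$. So $K_1=\{a^{2i}b^{2j}\mid i,j\in\Z\}$, which passes the test. All transitions are useful, and~\eqref{eq: cosets} identifies the state $a$ with $a\inv$ and the state $b$ with $b\inv$. Thus $\Gamma_L(H)$ consists of an $a$-cycle and a $b$-cycle, each of length 2, meeting at the root. The fourth coset, $H\ov{ab}$, does not occur.
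\end{example}

\section{Complexity issues}\label{sec: complexity}

The stage at which the algorithm halts is controlled by the geometry of $H$. Let $\Delta$ be the distortion function of $H$: that is, $\Delta(m)$ is the least $n$ such that $H_n$ contains every element of $H$ of length at most $m$. If $H$ has least constant of $L$-quasi-convexity $k$, the two halves of the proof of Proposition~\ref{prop: convergence} show that the algorithm halts at a stage $n$ satisfying
\[
k\;\le\; n\;\le\;\max\big(k,\Delta(2k+1)\big).
\]
We claim no gain in running time over \cite{Kapovich,KMW}. The automaton $\CB_n$ has exponentially many states, and the tests compare non-deterministic automata.

\section{Applications to algorithmic problems}\label{sec: applications}

We recover the following consequences, which go back to \cite{Kapovich} and \cite{KMW}.

\begin{cor}
When the algorithm of Theorem~\ref{thm: main} halts, one obtains an automaton for $L_H$, a solution of the membership problem for $H$, and the least constant of $L$-quasi-convexity of $H$.
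\end{cor}

\begin{proof}
At the halting stage, $K_n=L_H$. By~\eqref{eq: cosets}, a word $w$ represents an element of $H$ if and only if $K_n\cdot w=K_n$. The least constant is the least $k$ such that each vertex of $\Gamma_L(H)$ equals $H\ov v$ for some word $v$ of length at most $k$, and~\eqref{eq: cosets} decides this for each $k$.
\end{proof}

The proof of Theorem~\ref{thm: main} does not require the words of $L$ to be reduced, nor the two components of a pair to be read at the same speed. It uses only that~\eqref{eq: multiplier} holds for some given rational languages $M_a$ and morphisms $\pi_1,\pi_2$. This covers a case which is left aside in \cite{Kapovich,KMW}.

\begin{cor}
Theorem~\ref{thm: main} remains true if the input is an asynchronous automatic structure over $\tilde A$, in the sense of \cite[Chapter 7]{ECHLPT}.
\end{cor}

\begin{proof}
In such a structure, the relation on the right of~\eqref{eq: multiplier} is accepted by a two-tape automaton, each of whose transitions reads one symbol from one tape. Tag each symbol with the tape from which it is read, and let $M_a$ be the language of the resulting ordinary automaton. Let $\pi_j$ keep the letters from tape $j$ and erase all other symbols, including end markers. Then~\eqref{eq: multiplier} holds.
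\end{proof}

\end{document}
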